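\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\perpp}{\perp\!\!\!\perp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RC}{RC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}

\title[A Banach--Stone type theorem without compactness]{A Banach--Stone type theorem without compactness, and inverses of separating maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

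\begin{abstract}
Cordeiro proved that a bijection between weakly regular families of compactly supported functions which preserves disjointness of supports in both directions induces a homeomorphism. We extend this theorem to arbitrary Tychonoff spaces and arbitrary supports, for a larger class of families. We then ask whether one direction is enough. For linear bijections $C(X)\to C(Y)$ this is the question of Araujo, Beckenstein and Narici of whether separating bijections are biseparating, and we answer it negatively, in ZFC, over both scalar fields. For compact $X$ the answer depends on the field: it is positive over $\R$ and negative over $\CC$.
\end{abstract}

\maketitle

\subsubsection*{Keywords:} Banach--Stone; Tychonoff space; Disjointness; Separating map; Biseparating map.

\section*{Introduction}

Let $X$ be a Tychonoff space, and let $C(X)$ be the space of continuous functions from $X$ to $\K=\R$ or $\CC$. We wish to know how much of $X$ is remembered by the pairs of functions which are disjoint. There are two ways to understand this word: $f\perp g$ means that $fg=0$, and $f\perpp g$ means that $f$ and $g$ have disjoint supports.

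Cordeiro \cite{Cor} derived the recovery theorems of Banach and Stone, Milgram, Kaplansky, Jarosz and others from a single statement about $\perpp$. Call a family of functions \emph{weakly regular} if the interiors of their supports form a basis. His main result \cite[Theorem 1.17]{Cor} concerns weakly regular families of compactly supported functions on locally compact Hausdorff spaces $X$ and $Y$. If $T$ is a bijection between two such families and $f\perpp g\iff Tf\perpp Tg$, then a unique homeomorphism $\phi\colon Y\to X$ satisfies $\phi(\supp Tf)=\supp f$ for all $f$. The relation $\perp$ alone does not suffice for this \cite[Section 1.3]{Cor}.

The theorems available beyond the locally compact setting use more structure. Araujo, Beckenstein and Narici \cite{ABN95} treat linear maps, and Araujo \cite{Ara} additive ones. Feng and Leung \cite{FL} obtain a homeomorphism between $\beta X$ and $\beta Y$ from a nonlinear map, but require $f-h\perp g-h\iff Tf-Th\perp Tg-Th$ for every $h$. See Leung and Tang \cite{LT} for a survey.

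All of these results put a hypothesis on both $T$ and $T^{-1}$. A linear map is \emph{separating} if $f\perp g$ implies $Tf\perp Tg$, and a linear bijection is \emph{biseparating} if it and its inverse are separating. Separating bijections were shown to be biseparating by Jarosz \cite{Jar} when $X$ and $Y$ are compact, by Font and Hern\'andez \cite{FH} for functions vanishing at infinity, and by Huijsmans and de Pagter \cite{HP} and Koldunov \cite{Kol} for Banach lattices. Abramovich and Kitover \cite{AK98,AK00} found counterexamples among general vector lattices. For bijections $C(X)\to C(Y)$, the question is the subject of \cite{ABN96}, where it is answered positively under extra assumptions on the spaces. To our knowledge the general case has remained open.

We deal with the compactness, the regularity and the two-sidedness in Cordeiro's theorem, as follows.
\begin{enumerate}[label=(\arabic*)]
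\item Theorem \ref{main} extends it to Tychonoff spaces, with no compactness of supports. It covers more families even on $[0,1]$. One consequence is that $(C(X),\perpp)$ determines $\beta X$, and determines $X$ among first countable spaces.
\item The hypothesis on $T^{-1}$ cannot be omitted, even for linear maps between full spaces of continuous functions on realcompact spaces. There is a linear bijection $C(\R^\kappa)\to C(Y)$ which preserves $\perp$ and $\perpp$, although $Y$ is zero-dimensional (Theorem \ref{real}). Over $\CC$ there is one with $X$ a compact cube and $Y$ discrete (Theorem \ref{complex}). Neither is biseparating.
\item Over $\R$, if $X$ is locally compact then every separating bijection $C(X)\to C(Y)$ is biseparating, whatever $Y$ is. Over either field the same is true if $|C(X)|<2^{\cc}$, where $\cc=2^{\aleph_0}$ (Theorem \ref{automatic}). The complex counterexample has $|C(X)|=2^{\cc}$.
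\end{enumerate}

The idea behind (1) is that $\perpp$ determines the algebra of regular closed sets, and tells us which of its ultrafilters converge to the same point. For (2) we view $T^{-1}$ as a solution operator. We go through the coordinates of a large product, and declare each new coordinate to be the solution of an equation $Tf=g$ which had none so far. Connectedness of the product is what keeps $T$ injective.

Section \ref{sec1} contains the main theorem, Section \ref{sec2} the positive results on separating maps, and Section \ref{sec3} the counterexamples. After the notation at the start of Section \ref{sec1}, they can be read independently.

\section{Strong disjointness on Tychonoff spaces}\label{sec1}

In the whole paper $X$ and $Y$ are nonempty Tychonoff spaces. In this section we fix a Hausdorff space $H$, a function $\theta\in C(X,H)$ and a family $\cA\subseteq C(X,H)$. Likewise $\cB$ is a family of functions on $Y$, with its own codomain and its own $\theta$.

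We follow the notation of \cite{Cor}. Thus $[f\neq g]=\{x:f(x)\neq g(x)\}$, with similar meanings for $[f=g]$ and $[f>g]$, and $\supp f=\overline{[f\neq\theta]}$. We write $f\perp g$ if $[f\neq\theta]\cap[g\neq\theta]=\varnothing$, and $f\perpp g$ if $\supp f\cap\supp g=\varnothing$. A map $T$ is a \emph{$\perpp$-morphism} if $f\perpp g$ implies $Tf\perpp Tg$. It is a \emph{$\perpp$-isomorphism} if it is bijective and the converse also holds. The same terms are used for $\perp$. For scalar functions we always take $\theta=0$.

\subsection{Adequate families}

\begin{definition}
Let $S(f)$ be the closure of $\supp f$ in $\beta X$, and put $\beta_{\cA}X=\bigcup_{f\in\cA}S(f)$. A \emph{block} is a finite union of sets $S(f)$ with $f\in\cA$. We call $\cA$ \emph{adequate} if
\begin{enumerate}[label=(A\arabic*)]
\item every nonempty open subset of $X$ contains a nonempty set $\supp f$ with $f\in\cA$;
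\item every point of $\beta_{\cA}X$ has a block as a neighbourhood in $\beta X$, and two distinct points of $\beta_{\cA}X$ have disjoint neighbourhoods of this kind.
\end{enumerate}
\end{definition}

In this case $\beta_{\cA}X$ is open in $\beta X$.

\begin{example}\label{excompact}
Let $X$ be locally compact, so that it is open in $\beta X$. If $\cA$ is weakly regular and its members have compact support, then $S(f)=\supp f$, the family is adequate, and $\beta_{\cA}X=X$.

The Faber--Schauder tent functions on $[0,1]$, whose supports are the closed dyadic intervals, also form an adequate family. It is not weakly regular, because $1/2$ is interior to no proper dyadic interval.
\end{example}

\begin{example}\label{exfull}
Call $\cA$ \emph{full} if for all completely separated sets $A,B\subseteq X$ there is $f\in\cA$ with $A\subseteq\supp f\subseteq X\setminus B$. Given open sets $U,V\subseteq\beta X$ with $\overline U\subseteq V$, the choice $A=U\cap X$, $B=X\setminus V$ yields $U\subseteq S(f)\subseteq\overline V$. So a full family is adequate and $\beta_{\cA}X=\beta X$.

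Examples are $C(X)$, its subspace $C_b(X)$ of bounded functions, the bounded Lipschitz functions on a metric space, and the smooth functions on a manifold.
\end{example}

\subsection{Regular closed sets and the Gleason space}

Supports belong to the complete Boolean algebra $\RC(X)$ of regular closed sets. The recovery of a compact space from this algebra and a contact relation goes back to de Vries \cite{dV}. The next lemma adapts \cite[Proposition 1.8]{Cor}.

\begin{lemma}\label{boolean}
Suppose that $\cA$ and $\cB$ satisfy (A1). Every $\perpp$-isomorphism $\cA\to\cB$ is a $\perp$-isomorphism. For every $\perp$-isomorphism $T\colon\cA\to\cB$ there is a Boolean isomorphism $\RC(X)\to\RC(Y)$ sending $\supp f$ to $\supp Tf$ for all $f$.
\end{lemma}
\begin{proof}
Each of $f\perp f$ and $f\perpp f$ says that $\supp f$ is empty. If $\supp f\not\subseteq\supp g$, then (A1) gives $h$ with $\varnothing\neq\supp h\subseteq[f\neq\theta]\setminus\supp g$. Hence
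\[\supp f\subseteq\supp g\iff\forall h\,(h\perpp g\Rightarrow h\perpp f)\iff\forall h\,(h\perp g\Rightarrow h\perp f).\]
Also by (A1), $f\perp g$ if and only if no nonempty support lies in both $\supp f$ and $\supp g$. This proves the first assertion. It also shows that, for a $\perp$-isomorphism, $\supp f\mapsto\supp Tf$ is an order isomorphism between the two sets of nonempty supports. These are dense in $\RC(X)$ and $\RC(Y)$, so the map extends by uniqueness of Boolean completions \cite[\S4]{Kop}.
\end{proof}

Let $E$ be the Stone space of $\RC(X)$, and let $\langle F\rangle\subseteq E$ be the clopen set corresponding to $F\in\RC(X)$. The Gleason map $\pi_X\colon E\to\beta X$ sends an ultrafilter to its limit. It is continuous, and $\pi_X(\langle F\rangle)$ is the closure of $F$ in $\beta X$ \cite[Chapter 6]{PW}. We need three consequences.
\begin{enumerate}[label=(G\arabic*)]
\item $\pi_X^{-1}(X)$ is dense in $E$, since it meets every nonempty $\langle F\rangle$.
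\item For each $Z\subseteq\beta X$, the surjection $\pi_X^{-1}(Z)\to Z$ is closed, hence a quotient map.
\item If $S(f_1)\cup\dots\cup S(f_n)$ is a neighbourhood of $\pi_X(p)$, then $\supp f_i\in p$ for some $i$. Indeed, $\pi_X(p)$ is not in the closure of $X\setminus\bigcup_i\supp f_i$, so the Boolean complement of $\bigcup_i\supp f_i$ is not in $p$.
\end{enumerate}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cA$ and $\cB$ be adequate families on Tychonoff spaces $X$ and $Y$.
\begin{enumerate}[label=(\alph*)]
\item If $T\colon\cA\to\cB$ is a $\perpp$-isomorphism, there is a unique homeomorphism $\phi\colon\beta_{\cB}Y\to\beta_{\cA}X$ such that $\phi(S(Tf))=S(f)$ for all $f\in\cA$.
\item If $T$ is only a $\perp$-isomorphism and a $\perpp$-morphism, there is a unique continuous surjection $\phi$ with the same property.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (b). Lemma \ref{boolean} lets us identify the Stone spaces of $\RC(X)$ and $\RC(Y)$ with one space $E$, in which $\langle\supp f\rangle=\langle\supp Tf\rangle$. Denote this set by $E_f$, and let $E_0=\bigcup_fE_f$. Then $\pi_X(E_f)=S(f)$ and $\pi_Y(E_f)=S(Tf)$. By (A2) and (G3),
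\[\pi_X^{-1}(\beta_{\cA}X)=E_0=\pi_Y^{-1}(\beta_{\cB}Y).\]

Let $u\in C(\beta X,\R)$ vanish outside $\beta_{\cA}X$. We claim that $u\circ\pi_X$ is constant on $\pi_Y^{-1}(y)$ for each $y\in Y$. If $y\notin\beta_{\cB}Y$, it is zero there. Otherwise the fibre lies in $E_0$. Suppose that it contains points $p,q$ with $\pi_X(p)\neq\pi_X(q)$. By (A2) and (G3) there are $f\perpp g$ with $p\in E_f$ and $q\in E_g$. Then
\[y\in S(Tf)\cap S(Tg)\cap Y=\supp Tf\cap\supp Tg,\]
contrary to $Tf\perpp Tg$. This proves the claim.

By (G2) there is a bounded continuous $v$ on $Y$ with $u\circ\pi_X=v\circ\pi_Y$ on $\pi_Y^{-1}(Y)$. Extend $v$ continuously to $\beta Y$. By (G1) the equality then holds on all of $E$. The functions $u$ separate the points of the open set $\beta_{\cA}X$, so there is a surjection $\phi\colon\beta_{\cB}Y\to\beta_{\cA}X$ with $\pi_X=\phi\circ\pi_Y$ on $E_0$. It is continuous by (G2), and $\phi(S(Tf))=\pi_X(E_f)=S(f)$.

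Suppose that $\psi$ has the same property, and that $\psi(y)\neq\phi(y)$ for some $y=\pi_Y(p)$. By (A2) and (G3) there is $f$ with $p\in E_f$ and $\psi(y)\notin S(f)$. As $y\in S(Tf)$, this is absurd.

In case (a), Lemma \ref{boolean} allows us to apply (b) to $T$ and to $T^{-1}$. We obtain continuous maps with $\pi_X=\phi\circ\pi_Y$ and $\pi_Y=\phi'\circ\pi_X$ on $E_0$, so $\phi'=\phi^{-1}$.
\end{proof}

By Example \ref{excompact}, part (a) contains \cite[Theorem 1.17]{Cor}. At the other extreme we have the following.

\begin{corollary}
A $\perpp$-isomorphism $T$ between full families on $X$ and $Y$ induces a homeomorphism $\phi\colon\beta Y\to\beta X$. If $X$ and $Y$ are first countable, then $\phi(Y)=X$ and $\phi(\supp Tf)=\supp f$ for all $f$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} and Example \ref{exfull}. A first countable space $X$ is exactly the set of points of countable character in $\beta X$ \cite[9.6--9.7]{GJ}.
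\end{proof}

The hypotheses above cannot simply be deleted.

\begin{example}
\begin{enumerate}[label=(\arabic*)]
\item Take the characteristic functions of the six faces of $\{0,1\}^3$, and restrict them to the complement of one vertex. This is a $\perpp$-isomorphism between families satisfying (A2), on spaces with $8$ and $7$ points. So (A1) is needed.
\item Take the functions in $C([0,1])$ whose support is an interval, and restrict them to $(0,1]$. This is a $\perpp$-isomorphism between weakly regular families, but $[0,1]$ is homeomorphic to neither $(0,1]$ nor $\beta(0,1]$. So (A2) is needed.
\item For normal $X$, the extension map $C_b(X)\to C(\beta X)$ is a $\perpp$-isomorphism. So $X$ itself cannot be recovered in general.
\end{enumerate}
\end{example}

\section{Separating bijections}\label{sec2}

We now drop every assumption on how $T^{-1}$ treats disjointness. In this section $T\colon C(X)\to C(Y)$ is a separating linear bijection. The extension of $f\in C_b(X)$ to $\beta X$ is denoted by $f^\beta$.

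\subsection{The support map}

The first lemma is standard \cite{ABN95}, and the second is a variant of the usual automatic continuity argument \cite{Jar}.

\begin{lemma}\label{local}
There is a continuous map $h\colon Y\to\beta X$ such that, for $U\subseteq\beta X$ open, $f=g$ on $U\cap X$ implies $Tf=Tg$ on $h^{-1}(U)$.
\end{lemma}
\begin{proof}
Fix $y$. Call an open set $U\subseteq\beta X$ \emph{null} if $Tf(y)=0$ whenever $[f\neq0]\subseteq U$. By a partition of unity, $Tf(y)=0$ whenever $S(f)$ is covered by null sets. Since $T$ is onto, some point $h(y)$ lies in no null set. Since $T$ is separating, this point is unique. Thus $Tf(y)\neq0$ implies $h(y)\in S(f)$, which gives the stated property. If $V$ is a closed neighbourhood of $h(y)$, there is $f$ with $S(f)\subseteq V$ and $Tf(y)\neq0$, and $h$ maps $[Tf\neq0]$ into $V$. So $h$ is continuous.
\end{proof}

We refer to this property as \emph{locality}. For $f\in C_b(X)$ we put $f^h=f^\beta\circ h$.

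\begin{lemma}\label{boundary}
Let $f\in C(X)$ and $0\leq r\in C_b(X)$. If $|f|\leq r$, or if $r$ has no zeros in $X$, then $Tf$ vanishes on the boundary of $[r^h>0]$.
\end{lemma}
\begin{proof}
Let $y$ be a boundary point, so that $r^h(y)=0$. Put $I_n=(2^{-n-1},2^{-n+1})$ for $n\geq1$. There is a net $y_j\to y$ with $r^h(y_j)\in I_{n_j}$ and all $n_j$ in one residue class modulo $3$. Necessarily $n_j\to\infty$. Let $\psi\colon(0,\infty)\to\R$ be continuous, equal to $n$ on $I_n$ for each $n$ in that class, and affine on the gaps. Then $s\psi(s)\to0$ as $s\to0$. Under either hypothesis, $F=\psi(r)f$, extended by zero on $[r=0]$, is continuous. Locality gives $Tf(y_j)=TF(y_j)/n_j\to0$.
\end{proof}

\begin{lemma}\label{locconst}
Let $U\subseteq\beta X$ be open and $k\in C_b(X)$. Suppose that $k^\beta$ has no zeros in $U$ and that $Tk=0$ on $h^{-1}(U)$. If $\rho\in C(X,[0,1])$ and $S(\rho)\subseteq U$, then $\rho^h$ is locally constant.
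\end{lemma}
\begin{proof}
Suppose that $y$ is a boundary point of $[\rho^h>0]$. Then $h(y)\in S(\rho)\subseteq U$. Let $f=T^{-1}1$ and $a=1/(1+|f|)$. If $a^h(y)=0$, Lemma \ref{boundary} with $r=\rho+a$ gives $Tf(y)=0$, which is false. So $f$ agrees near $h(y)$ with a bounded function $f_1$. Choose a scalar $c$ such that $f_2=f_1-ck$ satisfies $f_2^h(y)=0$. Then $Tf_2(y)=1$, while Lemma \ref{boundary} with $r=\rho+|f_2|$ gives $Tf_2(y)=0$.

Hence $[\rho^h>0]$ is clopen. The same applies to $\rho\,|\rho-c|$ for each $c\in[0,1]$, so all level sets of $\rho^h$ are clopen.
\end{proof}

\subsection{When one direction suffices}

Other sufficient conditions can be found in \cite{ABN96,AK00,AK05}, and they may cover particular cases of the next theorem. The use of functions which are locally constant on a dense set, as in case (b), is familiar from the work of Abramovich and Kitover.

\begin{theorem}\label{automatic}
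Let $T\colon C(X)\to C(Y)$ be a separating linear bijection. Then $T$ is biseparating in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\K=\R$ and $X$ is locally compact;
\item $|C(X)|<2^{\cc}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove that, for $U\subseteq\beta X$ open and $k\in C(X)$,
\begin{equation}\label{locinj}
Tk=0\text{ on }h^{-1}(U)\quad\Longrightarrow\quad k=0\text{ on }U\cap X.
\end{equation}
Suppose not. After rescaling, $k(x_0)=2$ for some $x_0\in U\cap X$. By shrinking $U$ and truncating $k$, we may assume that $|k-2|<1$ on $U\cap X$ and that $k$ is bounded. Take $\rho\in C(X,[0,1])$ with $\rho(x_0)=1$ and $S(\rho)\subseteq U$, with compact support in case (a). By Lemma \ref{locconst}, $\rho^h$ is locally constant. Note that $Tk=0$ on $[\rho^h>0]$. In each case we find $w\neq0$ with $Tw=0$.

(a) We use $1/\rho$ as a barrier, as in the Phragm\'en--Lindel\"of method. Let $b_n=1/\max(\rho,1/n)$. Define $g=Tb_n$ on $[\rho^h>1/n]$ and $g=0$ on $[\rho^h=0]$. These definitions are compatible by locality, and the sets are open, so $g\in C(Y)$. Choose $N$ such that $v=Nk+T^{-1}g$ satisfies $v(x_0)>1$. Put
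\[w=(v-1/\rho)^+\text{ on }[\rho>0],\qquad w=0\text{ on }[\rho=0].\]
Since $v$ is bounded on $\supp\rho$, the function $w$ vanishes on $[\rho<\varepsilon]$ for some $\varepsilon>0$. So $w$ is continuous, $w(x_0)>0$, and $Tw=0$ on $[\rho^h=0]$.

If $\rho^h(y)>1/n$, then $T(v-b_n)(y)=0$. Thus the images of $(v-b_n)^+$ and $(v-b_n)^-$ agree at $y$. Their product is zero, so both vanish at $y$. By locality, $Tw(y)=0$.

(b) The set $\rho^h(Y)$ has fewer than $\cc$ points. Otherwise $Y$ would split into $\cc$ nonempty open sets, and $|C(X)|=|C(Y)|\geq2^{\cc}$. As $(0,1)$ contains $\cc$ pairwise disjoint Cantor sets, one of them misses $\rho^h(Y)$. Let $\psi\in C([0,1])$ be locally constant off that set, with $\psi(0)=0$ and $\psi(1)=1$. Then $w=\psi(\rho)k$ is nonzero, and locality gives $Tw=\psi(\rho^h)\,Tk=0$. This proves \eqref{locinj}.

Now let $f\in C_b(X)$. By Lemma \ref{boundary} with $r=|f|$, the function $g$ equal to $Tf$ on $[f^h=0]$ and to zero elsewhere is continuous. It vanishes on $h^{-1}(U)$ for the dense open set $U=[f^\beta\neq0]\cup(\beta X\setminus S(f))$. So $T^{-1}g=0$ by \eqref{locinj}, that is, $Tf=0$ on $[f^h=0]$. Subtracting constants, we obtain $Tf=T1\cdot f^h$ for every $f\in C_b(X)$.

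Finally, let $f,g\in C(X)$ with $fg\neq0$. Choose a nonempty open $U\subseteq\beta X$ such that $|f|$ and $|g|$ lie between two positive constants on $U\cap X$. By \eqref{locinj} there is $y\in h^{-1}(U)$ with $T1(y)\neq0$. Locality and the last formula, applied to truncations of $f$ and $g$, give $Tf(y)Tg(y)\neq0$.
\end{proof}

If $X$ and $Y$ are realcompact, every biseparating map $C(X)\to C(Y)$ has the form $Tf=p\cdot(f\circ\phi)$, with $p$ non-vanishing and $\phi$ a homeomorphism \cite{ABN95}. So in these two cases a one-sided hypothesis recovers the space.

\section{Counterexamples}\label{sec3}

Both examples are built on products of separable metric spaces. On such a product every continuous scalar function depends on countably many coordinates, and every family of pairwise disjoint nonempty open sets is countable \cite[2.7.12 and 2.3.18]{Eng}. An ordinal is identified with the set of its predecessors.

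\subsection{Complex scalars and a compact domain}

Let $\K=\CC$, $\kappa=2^{\cc}$ and $X=\mathbb D^\kappa$, where $\mathbb D$ is the closed unit disc. Denote the coordinate functions by $z_\alpha$. Let $C_\alpha$ consist of the continuous functions depending only on coordinates below $\alpha$. Then $C(X)=\bigcup_{\alpha<\kappa}C_\alpha$ and $|C(X)|=\kappa$. Define subspaces $L_\alpha\subseteq C_\alpha$ by
\[L_0=0,\qquad L_{\beta+1}=C_\beta+\CC z_\beta,\qquad L_\alpha=\bigcup_{\beta<\alpha}C_\beta\quad\text{for limit }\alpha.\]

\begin{lemma}\label{primes}
There is a family $(P_d)_{d\in D}$ of prime ideals of $C(X)$, with $|D|=\cc$, such that
\begin{enumerate}[label=(\roman*)]
\item $z_\alpha\notin C_\alpha+P_d$ for all $\alpha$ and $d$;
\item if $f\in C_\alpha\setminus L_\alpha$, then $f\notin L_\alpha+P_d$ for some $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of sequences of nonempty finite subsets of $\mathbb D$, so that $|\Sigma|=\cc$. By the Engelking--Kar\l owicz theorem \cite{EK}, there is $D\subseteq\Sigma^\kappa$ of size $\cc$ such that every map from a countable subset of $\kappa$ to $\Sigma$ extends to a member of $D$. Let $\mu_{d,n}$ be the product over $\gamma<\kappa$ of the uniform probability measures on the finite sets $d(\gamma)_n$.

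Let $M_d$ consist of the functions in $C(X)$ whose zeros lie in a union $Z_1\cup Z_2$, where $Z_1$ is a zero set with $\mu_{d,n}(Z_1)\to0$ and $Z_2$ is closed and nowhere dense. This set is closed under products. It does not contain $0$, since $Z_1\cup Z_2=X$ forces $Z_1=X$. Let $P_d$ be a prime ideal disjoint from $M_d$. Then (i) holds, because $[z_\alpha=e]$ is nowhere dense for $e\in C_\alpha$.

Item (ii) is trivial for $\alpha=0$, so let $\alpha>0$ and $f\in C_\alpha\setminus L_\alpha$. A \emph{$\beta$-disc} is a copy of $\mathbb D$ in $X$ obtained by fixing all coordinates except $z_\beta$. We shall find ordinals $\beta_n$, restrictions $f_n\colon\mathbb D\to\CC$ of $f$ to $\beta_n$-discs, and $n$-element sets $S_n\subseteq\mathbb D$, with the following property:
\begin{quote}
for each $s\in L_\alpha$ and all large $n$, the restriction of $s$ to any $\beta_n$-disc agrees with $f_n$ at no more than two points of $S_n$.
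\end{quote}

\emph{Case 1: $\alpha$ is a limit.} The ordinals $\beta$ such that $f$ is nonconstant on some $\beta$-disc form a countable subset of $\alpha$. It is cofinal, since otherwise continuity would give $f\in L_\alpha$. Choose such ordinals $\beta_n$ increasing to $\alpha$, and nonconstant $f_n$. Each $f_n$ has infinite range, so we can take $S_n$ on which it is injective. Every $s\in L_\alpha$ is constant on $\beta_n$-discs for large $n$.

\emph{Case 2: $\alpha=\beta+1$, and the restriction $F$ of $f$ to some $\beta$-disc is not complex affine.} The graph of $F$ is not covered by the graphs of finitely many distinct affine functions $a_i$. Indeed, the closed sets $[F=a_i]$ are pairwise disjoint outside a finite set, whose complement in $\mathbb D$ is connected and dense. So we can choose inductively infinitely many points of the graph, no three of them on an affine graph. Take $\beta_n=\beta$, $f_n=F$, and for $S_n$ the first coordinates of $n$ of these points.

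\emph{Case 3: $\alpha=\beta+1$ and $f=a+cz_\beta$ with $a,c\in C_\beta$.} Here $c$ is nonconstant, so it has infinite range. Take $\beta_n=\beta$, discs on which $c$ has pairwise distinct values, and any $S_n$. A given $s\in L_\alpha$ has the same slope as $f_n$ for at most one $n$.

Let $B$ be a countable set containing all $\beta_n$ and the coordinates on which $f$ depends. Choose $d\in D$ such that, for every $n$, $d(\beta_n)_n=S_n$, and for $\gamma\in B\setminus\{\beta_n\}$ the set $d(\gamma)_n$ consists of the value of $z_\gamma$ on the $n$-th disc. For $s\in L_\alpha$, Fubini's theorem gives $\mu_{d,n}([f=s])\leq2/n$ for large $n$. So $f-s\in M_d$, and $f-s\notin P_d$.
\end{proof}

\begin{theorem}\label{complex}
Let $X=[0,1]^{2^{\cc}}$ and let $Y$ be discrete of cardinality $\cc$. There is a complex-linear bijection $T\colon C(X,\CC)\to C(Y,\CC)$ which preserves $\perp$ and $\perpp$, and whose inverse preserves neither.
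\end{theorem}
\begin{proof}
The space $X$ is homeomorphic to $\mathbb D^\kappa$. The vector space $V=\CC^{\cc}$ has cardinality $\kappa>\cc$, hence dimension $\kappa$. Write $V=\bigoplus_{\xi<\kappa}V_\xi$ with $\dim V_\xi=\kappa$. Taking $Y=D\times\cc$, we have $C(Y)=V^D$. Enumerate this space as $\{g_\alpha:\alpha<\kappa\}$.

We define $T=(T_d)_{d\in D}$ recursively along the chain $L_0\subseteq C_0\subseteq L_1\subseteq C_1\subseteq\cdots$, taking unions at the limit spaces $L_\alpha$. At each stage $T$ will be linear and injective, and $T_d$ will vanish on the elements of $P_d$ in its domain. Each step involves at most $\cc$ new summands $V_\xi$, so at each stage some summand is still unused.

\emph{From $L_\alpha$ to $C_\alpha$.} Take an unused $V_\xi$. For each $d$ write $C_\alpha=(L_\alpha+(C_\alpha\cap P_d))\oplus N_d$. Extend $T_d$ by zero on $C_\alpha\cap P_d$ and by a linear injection $N_d\to V_\xi$. If $f\in C_\alpha$ and $Tf=0$, then $f\in L_\alpha+P_d$ for all $d$. By Lemma \ref{primes}(ii), $f\in L_\alpha$, and so $f=0$.

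\emph{From $C_\alpha$ to $L_{\alpha+1}$.} As some summand is unused, $T(C_\alpha)\neq V^D$. Choose $Tz_\alpha$ outside $T(C_\alpha)$, equal to $g_\alpha$ if possible. This keeps $T$ injective, and $L_{\alpha+1}\cap P_d=C_\alpha\cap P_d$ by Lemma \ref{primes}(i).

The resulting map is injective, and it is onto because $g_\alpha\in T(L_{\alpha+1})$. If $fg=0$, each $P_d$ contains $f$ or $g$, so $Tf\perp Tg$. On $Y$ the relations $\perp$ and $\perpp$ coincide, so $T$ preserves both. The characteristic functions of the points of $Y$ are uncountably many and pairwise disjoint, and the cozero sets of their preimages cannot be pairwise disjoint in $X$.
\end{proof}

Thus Theorem \ref{automatic}(a) fails over $\CC$, and over $\CC$ the cardinal in Theorem \ref{automatic}(b) is optimal.

\subsection{Real scalars}

By Theorem \ref{automatic}(a), a real example cannot have a locally compact domain. Let $\K=\R$ and
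\[\tau=2^{2^{\cc}},\qquad\kappa=2^{2^\tau},\qquad X=\R^\kappa,\]
with coordinate functions $x_\alpha$. The space $Y$ will be a set of linear functionals on $C(X)$. It is convenient to define them on discontinuous functions as well.

For $A\subseteq\kappa$, let $R_A$ be the algebra of all functions $X\to\R$ which depend only on some countable set of coordinates contained in $A$. Let $C_A=R_A\cap C(X)$, so that $C_\kappa=C(X)$. Let $\mathfrak B_A$ be the Boolean algebra of sets $S$ with $1_S\in R_A$. For an ultrafilter $\cU$ of $\mathfrak B_A$, put $P_{\cU}=\{f\in R_A:[f=0]\in\cU\}$.

Let $\Omega_A$ be the set of linear functionals $\lambda$ on $R_A$ such that $\lambda(1)=1$, and $\lambda(f)\lambda(g)=0$ whenever $fg=0$. For such $\lambda$, the set $\cU_\lambda=\{S\in\mathfrak B_A:\lambda(1_S)=1\}$ is an ultrafilter, and $\lambda$ vanishes on $P_{\cU_\lambda}$. Conversely, a linear functional with $\lambda(1)=1$ which vanishes on some $P_{\cU}$ belongs to $\Omega_A$. For $N\subseteq A$ we write $\lambda|N$ for the restriction to $R_N$. If $N$ is countable, then $|R_N|\leq2^{\cc}$ and $|\Omega_N|\leq\tau$.

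We topologize $\Omega_A$ by the basic neighbourhoods $\{\nu:\nu|N=\lambda|N\}$, with $N\subseteq A$ countable. Countable intersections of open sets are open. Therefore continuous real functions on subspaces of $\Omega_A$ are locally constant.

The next proof is modelled on the use of coheirs to amalgamate types in model theory.

\begin{lemma}\label{amalg}
If $\lambda\in\Omega_A$ and $\nu\in\Omega_B$ agree on $R_{A\cap B}$, they have a common extension in $\Omega_{A\cup B}$.
\end{lemma}
\begin{proof}
Call $f\in R_A$ \emph{new} if $f\notin R_{A\cap B}+P_{\cU_\lambda}$. We claim that
\begin{equation}\label{fip}
U\cap V\cap[f_1\neq g_1]\cap\dots\cap[f_n\neq g_n]\neq\varnothing
\end{equation}
whenever $U\in\cU_\lambda$, $V\in\cU_\nu$, the $f_i$ are new and $g_i\in R_B$.

Let $N$ be a countable set of coordinates which determines all these data, and let $M=N\cap(B\setminus A)$. Let $V'$ be the set of points which can be moved into $V$ by changing their coordinates in $M$. Then $V\subseteq V'\in\mathfrak B_{A\cap B}$, so $V'\in\cU_\lambda$. Choose $r\colon X\to X$ with $r(V')\subseteq V$, which replaces the coordinates in $M$ by functions of those in $N\cap A\cap B$ and keeps the others. Then $g_i\circ r\in R_{A\cap B}$, so $U\cap V'\cap\bigcap_i[f_i\neq g_i\circ r]$ belongs to $\cU_\lambda$. For any $x$ in this set, $r(x)$ witnesses \eqref{fip}.

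Let $\cV$ be an ultrafilter of $\mathfrak B_{A\cup B}$ containing all the sets in \eqref{fip}. Suppose that $f\in R_A$, $g\in R_B$ and $f-g\in P_{\cV}$. Then $f$ is not new, so $f-e\in P_{\cU_\lambda}$ for some $e\in R_{A\cap B}$. It follows that $g-e\in P_{\cV}\cap R_B=P_{\cU_\nu}$, and $\lambda(f)=\lambda(e)=\nu(e)=\nu(g)$. Thus $f+g+p\mapsto\lambda(f)+\nu(g)$ is well defined on $R_A+R_B+P_{\cV}$. Any linear extension to $R_{A\cup B}$ will do.
\end{proof}

We now list the equations to be solved. Consider the pairs $(B,G)$ in which $B\subseteq\kappa$, $|B|\leq\tau$, and $G\colon\R^{C_B}\to\R$ is any function. Since $|C_B|\leq\tau$ and $\kappa^\tau=\kappa$, there are $\kappa$ pairs. Each $B$ is bounded in $\kappa$, as $\operatorname{cf}\kappa>\tau$. So there is a list $(B_\alpha,G_\alpha)_{\alpha<\kappa}$ of all pairs with $B_\alpha\subseteq\alpha$: repeat each pair cofinally often, and replace the entries which come too early by $(\varnothing,0)$. For a functional $\lambda$ defined at least on $C_\alpha$, put
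\[g_\alpha(\lambda)=G_\alpha(\lambda|_{C_{B_\alpha}}).\]

\begin{definition}\label{defW}
We define $J\subseteq\kappa$ and $W_\alpha\subseteq\Omega_\alpha$, for $\alpha\leq\kappa$, by recursion. Let
\[W_\alpha=\{\lambda\in\Omega_\alpha:\lambda(x_\beta)=g_\beta(\lambda)\text{ for all }\beta\in J\cap\alpha\}.\]
Put $\alpha<\kappa$ into $J$ exactly when $g_\alpha$ is continuous on $W_\alpha$ and no $e\in C_\alpha$ satisfies $g_\alpha(\lambda)=\lambda(e)$ for all $\lambda\in W_\alpha$. Write $W=W_\kappa$.

A functional $\lambda\in\Omega_A$ is \emph{admissible} if $g_\alpha(\nu)=\lambda(x_\alpha)$ whenever $\alpha\in A\cap J$ and $\nu\in W_\alpha$ agrees with $\lambda$ on $R_{A\cap\alpha}$. A set $B\subseteq\kappa$ is \emph{saturated} if $B_\alpha\subseteq B$ for all $\alpha\in B$.
\end{definition}

Directly from the definition, the following are admissible:
\begin{itemize}
\item every member of $W_\alpha$;
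\item $w|B$, for $w\in W$ and $B$ saturated;
\item any common extension in $\Omega_{A\cup B}$ of admissible members of $\Omega_A$ and $\Omega_B$.
\end{itemize}
Moreover, given $w\in W$, every countable subset of $\kappa$ lies in a countable $A$ with $w|A$ admissible. Indeed, for $\alpha\in J$, continuity gives a countable $N_\alpha\subseteq\alpha$ such that $g_\alpha$ is constant on $\{\nu\in W_\alpha:\nu|N_\alpha=w|N_\alpha\}$. It suffices to close the given set under $\alpha\mapsto N_\alpha$.

\begin{lemma}\label{extend}
Each admissible $\lambda\in\Omega_A$ has an extension $\overline\lambda\in W$. These can be chosen so that, if admissible $\lambda,\lambda'\in\Omega_A$ agree on $C_A$, then $\overline\lambda$ and $\overline{\lambda'}$ agree on $C(X)$.
\end{lemma}
\begin{proof}
Fix a free ultrafilter on $\mathbb N$. For each $r\in\R$, fix a linear functional $\ell_r$ on $\R^{\mathbb N}$ which kills the sequences vanishing on a member of the ultrafilter, and sends $(1)_n$ to $1$ and $(n)_n$ to $r$. If $a_nb_n=0$ for all $n$, then $\ell_r(a)\ell_r(b)=0$. Fix also an increasing cofinal sequence $(\alpha_n)$ in each limit ordinal $\alpha<\kappa$ of countable cofinality.

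We define successive extensions $\lambda_\alpha\in\Omega_{A\cup\alpha}$ of $\lambda_0=\lambda$, with $\lambda_\alpha|\alpha\in W_\alpha$. If $\alpha\in A$, let $\lambda_{\alpha+1}=\lambda_\alpha$; the equation required when $\alpha\in J$ holds by admissibility. If $\alpha\notin A$, let
\[\lambda_{\alpha+1}(f)=\ell_r\big((\lambda_\alpha(f|_{x_\alpha=n}))_n\big),\qquad r=g_\alpha(\lambda_\alpha),\]
where $f|_{x_\alpha=n}$ is obtained by substituting $n$ for $x_\alpha$. This extends $\lambda_\alpha$ and sends $x_\alpha$ to $r$.

At limits of uncountable cofinality, take the union. At the other limits, let $f_n$ be obtained from $f$ by substituting $0$ for all coordinates outside $A\cup\alpha_n$, and put $\lambda_\alpha(f)=\ell_0((\lambda_{\alpha_n}(f_n))_n)$. This extends the earlier functionals, since on their domains the sequence is eventually constant.

Let $\overline\lambda=\lambda_\kappa$. The substitutions preserve continuity, and $g_\alpha$ depends only on values at continuous functions. By induction, the restriction of $\lambda_\alpha$ to $C_{A\cup\alpha}$ is determined by that of $\lambda$ to $C_A$.
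\end{proof}

The next two lemmas give surjectivity and injectivity, respectively.

\begin{lemma}\label{onto}
Let $g\colon W\to\R$ be continuous, and suppose that $g(w)$ depends only on $w|_{C(X)}$. Then there is $f\in C(X)$ with $g(w)=w(f)$ for all $w\in W$.
\end{lemma}
\begin{proof}
For each $w\in W$ choose a countable set $A(w)$ such that $w|A(w)$ is admissible and $g$ is constant on $\{w'\in W:w'|A(w)=w|A(w)\}$. There is a saturated set $B$, with $|B|\leq\tau$, which has the following property:
\begin{quote}
for all countable $N\subseteq B$ and $w\in W$, there is $w^*\in W$ with $w^*|N=w|N$, $g(w^*)=g(w)$ and $A(w^*)\subseteq B$.
\end{quote}
Indeed, a set of size at most $\tau$ has at most $\tau$ countable subsets $N$, and for each of them there are at most $\tau$ pairs $(w|N,g(w))$. Enlarge the set by $A(w^*)$ for one representative $w^*$ of each pair, and by $B_\alpha$ for each of its elements $\alpha$. Repeating this $\omega_1$ times produces $B$.

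We claim that, for $w,w'\in W$ and $N=A(w)\cap B$,
\begin{equation}\label{factor}
w'|N=w|N\quad\Longrightarrow\quad g(w')=g(w).
\end{equation}
Take $w^*$ as above for $N$ and $w'$. The admissible functionals $w|A(w)$ and $w^*|B$ agree on $R_N$. By Lemmas \ref{amalg} and \ref{extend} they have a common extension $w''\in W$. Since $A(w^*)\subseteq B$, we get $g(w)=g(w'')=g(w^*)=g(w')$.

In particular $g(w)=g(\overline{w|B})$. By Lemma \ref{extend} and the hypothesis on $g$, this value depends only on $w|_{C_B}$. Hence $g=g_\alpha$ on $W$, for some $\alpha$ with $B_\alpha=B$. For $\nu\in W_\alpha$ we have $g_\alpha(\nu)=g(\overline\nu)$, so \eqref{factor} shows that $g_\alpha$ is continuous on $W_\alpha$. If $\alpha\in J$, take $f=x_\alpha$. If $\alpha\notin J$, the definition of $J$ provides $f\in C_\alpha$.
\end{proof}

\begin{lemma}\label{into}
If $f\in C(X)$ and $w(f)=0$ for all $w\in W$, then $f=0$.
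\end{lemma}
\begin{proof}
Let $K$ be the space of such functions. By Lemma \ref{extend}, a member of $C_\alpha$ lies in $K$ exactly when all members of $W_\alpha$ vanish on it. Suppose that $0\neq f\in K\cap C_\alpha$, with $\alpha$ as small as possible. Then $\alpha>0$, as $C_0$ consists of constants. Put $L_{\beta+1}=C_\beta+\R x_\beta$ for $\beta\in J$, and $L_\gamma=\bigcup_{\beta<\gamma}C_\beta$ for all other $\gamma>0$.

\emph{Step 1: $X$ is covered by finitely many sets $[f=s]$ with $s\in L_\alpha$.}
Suppose not. These sets are closed, and the sets $[x_\beta=e]$, with $\beta<\alpha$ and $e\in C_\beta$, are closed and nowhere dense. So some ultrafilter $\cU$ of $\mathfrak B_\alpha$ contains no set of either kind. That is, $f\notin L_\alpha+P_{\cU}$, and $x_\beta\notin C_\beta+P_{\cU}$ for all $\beta<\alpha$.

Starting from $\lambda(1)=1$, extend $\lambda$ linearly to the spaces $C_\gamma$, $\gamma\leq\alpha$, in turn, keeping it zero on $C_\gamma\cap P_{\cU}$. The choice of $\cU$ lets us prescribe $\lambda(x_\beta)=g_\beta(\lambda)$ for each $\beta\in J\cap\alpha$, and $\lambda(f)=1$ when passing from $L_\alpha$ to $C_\alpha$. A linear extension to $R_\alpha$ which vanishes on $P_{\cU}$ belongs to $W_\alpha$. This contradicts $f\in K$.

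If the finitely many functions $s$ lie in one $C_\beta$ with $\beta<\alpha$, then $f$ takes finitely many values on each fibre of $X\to\R^\beta$. The fibres are connected, so $f\in C_\beta$, contrary to minimality. Hence $\alpha=\beta+1$ with $\beta\in J$. Writing $x\in\R^\beta$ and $t=x_\beta$, we have
\[f(x,t)\in\{e_i(x)+c_it:1\leq i\leq n\}\quad\text{for all }x,t,\]
with $e_i\in C_\beta$ and $c_i\in\R$.

\emph{Step 2: measuring the slopes.}
Let $b_1\leq\dots\leq b_N$ be the pointwise increasing rearrangement of the list formed by $0$ and the functions $(e_j-e_i)/(c_i-c_j)$ with $c_i\neq c_j$. Each $b_k$ lies in $C_\beta$. Put $b_0=-\infty$, $b_{N+1}=+\infty$, and $I_k(x)=(b_k(x),b_{k+1}(x))$ for $0\leq k\leq N$.

Over a nonempty $I_k(x)$, any two of the lines $e_i(x)+c_it$ are equal or disjoint, so $f(x,\cdot)$ follows one of them. Let $i_k(x)$ be the least index of that line, and $s_k(x)$ its slope. On the open set where $I_k\neq\varnothing$, the function $s_k$ is locally a difference quotient of $f$ and has finite range. It is therefore locally constant there. In particular $s_0$ and $s_N$ are constants.

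Given $c\in\R$, let $\chi_k(x)=1$ if $I_k(x)\neq\varnothing$ and $s_k(x)=c$, and let $\chi_k(x)=0$ otherwise. Define
\[m_c=\chi_0b_1+\sum_{k=1}^{N-1}\chi_k(b_{k+1}-b_k)-\chi_Nb_N.\]
Every term is continuous, so $m_c\in C_\beta$.

\emph{Step 3: $\lambda(m_c)=(\chi_0-\chi_N)\,g_\beta(\lambda)$ for all $\lambda\in W_\beta$.}
Choose $U\in\cU_\lambda$ on which the set $\Lambda=\{k:I_k(x)\neq\varnothing\}$ and the indices $i_k(x)$, $k\in\Lambda$, do not vary. Fix $k\in\Lambda$. Since nonempty open intervals are infinite, there is an ultrafilter $\cV$ of $\mathfrak B_{\beta+1}$ which contains $\cU_\lambda$, the set $\{(x,t):x\in U,\ t\in I_k(x)\}$, and all sets $[x_\beta\neq e]$ with $e\in R_\beta$. Then $R_\beta\cap P_{\cV}=P_{\cU_\lambda}$ and $x_\beta\notin R_\beta+P_{\cV}$. So $\lambda$ extends to some $\lambda'\in W_{\beta+1}$ vanishing on $P_{\cV}$, and
\begin{equation}\label{piece}
0=\lambda'(f)=\lambda(e_{i_k})+c_{i_k}g_\beta(\lambda).
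\end{equation}

If $k<l$ are consecutive elements of $\Lambda$, then $b_{k+1}=b_l$ on $U$. Summing over such pairs,
\[m_c=\sum(\chi_k-\chi_l)\,b_l\quad\text{on }U,\]
with constant coefficients. If $\chi_k\neq\chi_l$ on $U$, then $c_{i_k}\neq c_{i_l}$, and continuity of $f$ gives $e_{i_k}+c_{i_k}b_l=e_{i_l}+c_{i_l}b_l$ on $U$. Applying $\lambda$ and using \eqref{piece}, we get $\lambda(b_l)=g_\beta(\lambda)$. The sum for $\lambda(m_c)$ now telescopes to the stated value.

\emph{Step 4: conclusion.}
If $s_0\neq s_N$, then Step 3 with $c=s_0$ gives $g_\beta(\lambda)=\lambda(m_c)$ on $W_\beta$, contrary to $\beta\in J$. So $s_0=s_N$. For $c\neq s_0$, Step 3 gives $m_c\in K\cap C_\beta$, and hence $m_c=0$ by minimality. But $m_c(x)$ is the total length of the intervals on which $f(x,\cdot)$ has slope $c$. Therefore $f=e+s_0x_\beta$ with $e\in C_\beta$, and $s_0\neq0$ by minimality. For $\lambda\in W_\beta$, the equality $\overline\lambda(f)=0$ now reads $g_\beta(\lambda)=\lambda(-e/s_0)$. This again contradicts $\beta\in J$.
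\end{proof}

Recall that a Tychonoff space is a \emph{$P$-space} if its zero sets are open. Such a space is zero-dimensional, and $\perp$ and $\perpp$ coincide on it.

\begin{theorem}\label{real}
There are a cardinal $\kappa$, a realcompact $P$-space $Y$ and a linear bijection $T\colon C(\R^\kappa)\to C(Y)$, with $T1=1$, which preserves $\perp$ and $\perpp$ and whose inverse preserves neither. This holds for both $\K=\R$ and $\K=\CC$.

In particular, two realcompact spaces whose function spaces admit a separating linear bijection need not be homeomorphic.
\end{theorem}
\begin{proof}
First let $\K=\R$. Put $q(w)=w|_{C(X)}$, and give $Y=q(W)\subseteq\R^{C(X)}$ the topology of pointwise convergence. The map $q\colon W\to Y$ is continuous, because each $f\in C(X)$ depends on countably many coordinates. Define $Tf(y)=y(f)$. Then $T\colon C(X)\to C(Y)$ is linear and separating, and $T1=1$. It is injective by Lemma \ref{into}. It is surjective by Lemma \ref{onto}, applied to $g\circ q$ for $g\in C(Y)$.

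For $g\in C(Y)$ the function $g\circ q$ is locally constant, so Lemma \ref{onto} also applies to $1_{[g=0]}\circ q$. Thus $1_{[g=0]}$ is in the range of $T$ and is continuous. So $Y$ is a $P$-space. Replacing $Y$ by its Hewitt realcompactification changes neither the algebra $C(Y)$ nor this property \cite[Chapter 8]{GJ}. As $T$ is separating and $Y$ is a $P$-space, $T$ preserves $\perpp$ too.

Since $\dim C(Y)>1$, there is an idempotent $p\neq0,1$ in $C(Y)$, and $p\perpp1-p$. Let $f=T^{-1}p$, so that $T^{-1}(1-p)=1-f$. If $f\perp1-f$, then $f$ would be a nontrivial idempotent on the connected space $\R^\kappa$. So $T^{-1}$ preserves neither relation.

For $\K=\CC$, take the complexification of $T$. It is separating, because $fg=0$ implies that the real and imaginary parts of $f$ have zero product with those of $g$. Finally, $\R^\kappa$ is realcompact and connected, while $Y$ is disconnected.
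\end{proof}

\end{document}
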